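# Optimal Approximation of Maximum PCSPs with Forbidden Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a finite graph that maps homomorphically to a graph $H$. In $\mathrm{MaxPCSP}(G,H)$ one maps a weighted input graph to $H$, and competes against the best map to $G$. We allow $H$ to be any graph, finite or infinite, described by finitely many forbidden vertex-coloured patterns. Our main result identifies the optimal approximation ratio of every such problem. It is a computable number $\alpha(G,H)$: every smaller ratio is achieved by rounding one semidefinite program, and every larger ratio is NP-hard under the Unique Games Conjecture. For graphs, this extends Raghavendra's theorem from finite targets to all forbidden-pattern targets.

In particular, we obtain an optimal algorithm for finding a large triangle-free subgraph in a graph with a large cut. Its ratio lies between $0.8958$ and $0.9286$; the previous bounds were $0.8823$ and $25/26\approx0.9615$. The main new tool is a regularity lemma showing that, in a suitable long-code graph, every pattern-free set of edges is explained by boundedly many vertex colours.

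## 1 Introduction

A *homomorphism* from a graph $X$ to a graph $H$ is a map between their vertex sets that sends edges to edges. Deciding whether one exists, for a fixed $H$, is the basic example of a *constraint satisfaction problem* (CSP). Maximising the number of preserved edges gives problems such as Max-Cut. In the *promise* version $\mathrm{MaxPCSP}(G,H)$, where $G$ maps to $H$, an algorithm maps $X$ to $H$ but is compared only with the best map from $X$ to $G$.

For finite templates there is a general theory of approximation. Raghavendra [Rag08] proved that, under the Unique Games Conjecture (UGC) of Khot [Kho02], a basic semidefinite program (SDP) gives the optimal ratio for every finite-domain CSP. Raghavendra and Steurer [RS09] showed how to round this SDP and how to compute the ratio. Brakensiek, Guruswami, and Sandeep [BGS23] observed that Raghavendra's theorem carries over to promise problems.

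Nakajima and Živný [NZ] classified the pairs of finite graphs for which the ratio $1$ is achievable. They set as the long-term goal the determination of the approximation factor of every MaxPCSP. One of their central examples lies outside the finite theory: given a graph with a large cut, find a large triangle-free subgraph. This is $\mathrm{MaxPCSP}(K_2,\mathfrak G_3)$, where $\mathfrak G_3$ is the disjoint union of all finite triangle-free graphs, and no finite graph can replace $\mathfrak G_3$. They gave a $0.8823$-approximation and proved NP-hardness above $25/26$.

> *Is there still one optimal algorithm when the target is infinite?*

We show that there is, for every *forbidden-pattern graph* $H$ (defined in Section 2). These targets capture the connected graph problems of the logic MMSNP [FV98, MS07]. They include $H$-colouring for every finite $H$, $K_t$-freeness, lower bounds on the odd girth, and $c$-colourability without a monochromatic $K_t$.

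**Theorem 1.** *Let $G$ be a finite graph with an edge, and let $H$ be a forbidden-pattern graph with $G\to H$. There is a number $\alpha=\alpha(G,H)\in[1/2,1]$, computable to any precision from $G$ and the patterns, with the following properties.*

1. *For every $\beta<\alpha$, $\mathrm{MaxPCSP}(G,H)$ is $\beta$-approximable in deterministic polynomial time (in the search version).*
2. *For every $\beta$ with $\alpha<\beta\le1$, $\beta$-approximation is NP-hard (even in the decision version), assuming the UGC.*

A proof of the UGC has recently been announced [Ope26]. With it, our hardness results are unconditional.

For the triangle-free problem, Theorem 1 says that no efficient algorithm beats the Goemans–Williamson SDP [GW95] with triangle inequalities. We also bound the resulting constant.

**Theorem 2.** $0.8958\le\alpha(K_2,\mathfrak G_3)\le0.9286$.

The lower bound exceeds $8/9$, which limits every rounding of the SDP without triangle inequalities [NZ]. We do not have a closed form for $\alpha(K_2,\mathfrak G_3)$.

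**Related work.** Optimal hardness results over infinite domains are known for ordering CSPs [GHM+11] and phylogenetic CSPs [CM23], where a solution can be coarsened to a bounded domain. Kumar, Manokaran, Tulsiani, and Vishnoi [KMTV11] treated monotone CSPs with hard constraints. Our problems have hard constraints too, but their variables are the *edges* of a graph, so the constraints cannot be placed freely. Banakh, Barsukov, and Nakajima [BBN26] studied promise MMSNP with perfect completeness.

In dense graphs, the removal lemma explains every triangle-free graph by boundedly many vertex colours; see Fox and Zhao [FZ22]. Our graphs are sparse and far from pseudorandom. We borrow the infinitary language of Tao [Tao07] and of Elek and Szegedy [ES12]. Our passage from random restrictions to global structure is similar in spirit to the restriction inverse theorem of Bhangale, Khot, and Minzer [BKM24], which we do not use.

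**Paper organisation.** Section 2 gives the definitions, and Section 3 derives Theorem 1 from a rounding theorem and a hardness theorem. The rounding theorem is proved in Section 4, and Theorem 2 in Section 5. Section 6 contains the regularity lemma and Section 7 the hardness proof.

## 2 Preliminaries

Graphs are undirected and loopless, and logarithms are natural. A *$\theta$-random subset* contains each element independently with probability $\theta$.

**Forbidden patterns.** Fix a finite set $\Sigma$ of colours and a finite set of *patterns*. A pattern is a finite connected graph $F$ with at least one edge, together with a colouring $\sigma_F:V(F)\to\Sigma$. Let $k\ge2$ bound the number of vertices of a pattern.

A graph is *admissible* if it has a $\Sigma$-colouring to which no pattern has a colour-preserving homomorphism. The associated *forbidden-pattern graph* $H$ is the disjoint union of all finite admissible graphs. As patterns are connected, a finite graph maps to $H$ exactly when it is admissible. One colour and the pattern $K_3$ give $\mathfrak G_3$. Patterns consisting of a single edge give every finite graph, up to homomorphic equivalence.

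**Maximum PCSPs.** An input is a graph $X=(V,E)$ with non-negative edge weights $w$ summing to $1$, or equivalently a multigraph. Let $\mathrm{OPT}_G(X)$ be the largest weight preserved by a map from $X$ to $G$. Then $\mathrm{OPT}_H(X)$ is the largest weight of an admissible subgraph.

In the search version, a $\beta$-approximation finds an admissible subgraph of weight at least $\beta\,\mathrm{OPT}_G(X)$. In the decision version, given $\rho$, it distinguishes $\mathrm{OPT}_G(X)\ge\rho$ from $\mathrm{OPT}_H(X)<\beta\rho$.

**Marked graphs.** An *obstacle* in $X$ is a pair $(F,\varphi)$, where $F$ is a pattern and $\varphi:F\to X$ is a homomorphism of the underlying graphs. A pair $(\sigma,S)$, with $\sigma:V\to\Sigma$ and $S\subseteq E$, *realises* it if $\sigma\circ\varphi=\sigma_F$ and $\varphi(E(F))\subseteq S$.

A *marked graph* is a weighted graph in which some obstacles are marked. A *solution* is a pair $(\sigma,S)$ that realises no marked obstacle, and $\mathrm{opt}(X)$ is the largest weight $w(S)$ of a solution. In an ordinary input we mark all the polynomially many obstacles, so that $\mathrm{opt}(X)=\mathrm{OPT}_H(X)$.

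**SDP.** Write $\Omega=V(G)$ and $q=|\Omega|$. The relaxation of a marked graph has a unit vector $u_0$ and, for each vertex $v$, pairwise orthogonal vectors $u_{v,i}$ $(i\in\Omega)$ with sum $u_0$. Put $\mu_v(i)=\|u_{v,i}\|^2$ and $\mu_{ab}(i,j)=u_{a,i}\cdot u_{b,j}$. We require:

- $\mu_{ab}\ge0$ for every edge $ab$;
- for every marked obstacle $T=(F,\varphi)$, a distribution $\mu_T$ on $\Omega^{V(F)}$ whose marginal on each edge $ab$ of $F$ is $\mu_{\varphi(a)\varphi(b)}$.

Let $\mathrm{sdp}(X)$ be the maximum of $\sum_{ab\in E}w_{ab}\Pr_{(i,j)\sim\mu_{ab}}[ij\in E(G)]$. Clearly $\mathrm{sdp}(X)\ge\mathrm{OPT}_G(X)$. A maximum cut shows that $\mathrm{OPT}_G(X)$ and $\mathrm{opt}(X)$ are at least $1/2$. We ignore the arbitrarily small error made in solving the SDP. Define
$$\alpha(G,H)=\inf_X\frac{\mathrm{opt}(X)}{\mathrm{sdp}(X)},$$
where $X$ ranges over marked graphs. A single edge shows that $\alpha(G,H)\le1$.

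The vectors can equivalently be described by the $\mu_v$ and the *centred vectors* $c_{v,i}=u_{v,i}-\mu_v(i)u_0$. The centred vectors of $v$ sum to zero and have Gram matrix $\mathrm{Cov}(\mu_v)=\mathrm{diag}(\mu_v)-\mu_v\mu_v^{\mathsf T}$.

The *$\delta$-noisy version* of a feasible point replaces each coordinate of each distribution, independently with probability $\delta$, by a uniform element of $\Omega$. Variance is concave in the distribution, so
$$\mathrm{Cov}\big((1-\delta)\mu+\delta\,\mathrm{unif}\big)\succeq(1-\delta)\mathrm{Cov}(\mu)+\delta\,\mathrm{Cov}(\mathrm{unif}).\tag{1}$$
Hence the noisy version is feasible. Its centred vectors are $(1-\delta)c_{v,i}+c^\perp_{v,i}$, where the $c^\perp_{v,i}$ lie in a new orthogonal space private to $v$. Their only linear dependencies are the zero sums at the vertices.

## 3 Results

Our first result says that every instance can be replaced by one of bounded size.

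**Theorem 3.** *For every $\epsilon>0$ one can compute $N$ such that the following holds. Given a marked graph $X$, one can find in polynomial time a marked graph $X'$ on at most $N$ vertices with $\mathrm{sdp}(X')\ge\mathrm{sdp}(X)-\epsilon$, and a solution of $X$ of weight at least $\mathrm{opt}(X')-\epsilon$.*

The key result is that every integrality gap yields hardness.

**Theorem 4.** *Assume the UGC. Let $X$ be a marked graph and let $0<2\epsilon<\mathrm{sdp}(X)-\mathrm{opt}(X)$. Given a weighted graph $Y$, it is NP-hard to distinguish $\mathrm{OPT}_G(Y)\ge\mathrm{sdp}(X)-\epsilon$ from $\mathrm{OPT}_H(Y)\le\mathrm{opt}(X)+\epsilon$.*

We explain why the usual reduction is not enough. A solution for a finite target is a function on the vertices of $Y$, whereas ours is a function on the edges. An edge sees both of its endpoints. It therefore knows the unique-games constraint joining them, and can choose labels that satisfy it. It also sees two correlated long-code strings, and the edges of a triangle share these strings without noise. The invariance principle does not apply to such functions.

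Our proof has three steps. First, we enlarge the solution until it is maximal, and show that it is then determined by boundedly many colours of the endpoints. Second, we design the reduction so that these colours know too little to agree on a label outside a single obstacle. Third, we simulate the colours on $X$, using Gaussians for most labels and a local distribution for each influential label.

*Proof of Theorem 1.* Theorem 3 gives a solution of weight at least
$$\alpha\,\mathrm{sdp}(X')-\epsilon\ge\alpha\,\mathrm{sdp}(X)-2\epsilon\ge(\alpha-4\epsilon)\,\mathrm{OPT}_G(X).$$
This proves the first item. For the second, apply Theorem 4 to a marked graph with $\mathrm{opt}(X)<\beta\,\mathrm{sdp}(X)$ and a small $\epsilon$.

Let $\alpha_N$ be the infimum of $\mathrm{opt}/\mathrm{sdp}$ over marked graphs on at most $N$ vertices. The same calculation gives $\alpha_N-4\epsilon\le\alpha\le\alpha_N$. The number $\alpha_N$ is definable in the first-order theory of the reals, so it can be computed to any precision. ∎

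## 4 Approximation of MaxPCSP(G, H)

This section proves Theorem 3. We use the dimension reduction and vertex identification of [RS09]. Identifying vertices creates new obstacles, on which the SDP constraints may fail. This is why we work with marked graphs.

*Proof of Theorem 3.* Choose $\eta\ll\delta\ll\epsilon$, and let $d=\lceil\eta^{-3}\rceil$. Implicit constants depend only on $q$ and $k$. Solve the SDP. Greedily give the vertices tags from a set of size $\lceil1/\eta\rceil$, so that the edges with equal tags have weight at most $\eta$.

Let $P$ be a matrix with $d$ independent rows, each having 4-wise independent uniform entries $\pm1/\sqrt d$. For vectors of norm at most $1$, the number $Pc\cdot Pc'$ has mean $c\cdot c'$ and variance at most $2/d$.

Call an edge *good* if its tags differ and $P$ preserves, within $\eta$, all inner products among the centred vectors of its endpoints. By Chebyshev's inequality, the other edges have expected weight $O(\eta)$. The sample space has polynomial size, so we can find a $P$ that achieves this bound. Delete the edges that are not good, the obstacles that use them, and the isolated vertices.

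Identify two vertices if their tags agree and their tuples $(\mu_v,(Pc_{v,i})_i)$ lie in the same cell of a fixed partition into cells of diameter $\eta$. The tuples are bounded, so the number of classes is bounded. Let $X'$ be the quotient, with weights added and renormalised. Mark the images of the remaining marked obstacles.

An optimal solution of $X'$ can be found by exhaustive search. Its preimage among the good edges is a solution of $X$ of weight at least $\mathrm{opt}(X')-O(\eta)$.

It remains to give a feasible point for $X'$. For a class with representative $v$, use the marginal $(1-\delta)\mu_v+\delta\,\mathrm{unif}$ and the centred vectors $(1-\delta)Pc_{v,i}+c^\perp_{v,i}$, with $c^\perp$ private to the class. The Gram matrix required of $c^\perp$ annihilates the all-ones vector. By (1), its other eigenvalues are at least $\delta/q-O(\eta)>0$, so such vectors exist.

On each edge of $X'$, the resulting matrix is within $O(\eta)$ of the $\delta$-noisy version of $\mu_{ab}$, for every preimage $ab$. It is therefore non-negative, and the objective is at least $\mathrm{sdp}(X)-O(\delta)$.

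For a marked obstacle, start with the $\delta$-noisy version of the distribution of a preimage. Its atoms are at least $(\delta/q)^k$, and its vertex and edge marginals need corrections of size $O(\eta)$. Let $\Delta_v$ be the correction at a vertex $v$. Write the correction at an edge $ab$ as $\Delta_a\otimes\mathrm{unif}+\mathrm{unif}\otimes\Delta_b+\Delta_{ab}$, so that $\Delta_{ab}$ has zero marginals. Add every $\Delta_v$ and every $\Delta_{ab}$, each tensored with the uniform distribution on the other coordinates. The result is non-negative and has the required marginals. ∎

## 5 Approximation and hardness of MaxPCSP(K₂, 𝔊₃)

This section proves Theorem 2. Take $\Omega=\{\pm1\}$. A feasible point gives unit vectors $x_v=u_{v,1}-u_{v,-1}$, and its value is $\sum w_{ab}d_{ab}$, where $d_{ab}=(1-x_a\cdot x_b)/2$. Every marked triangle satisfies
$$d_{ab}+d_{bc}+d_{ca}\le2.\tag{2}$$
Conversely, unit vectors give a feasible point whenever each marked triangle satisfies (2) and the three inequalities of the form $d_{ab}\le d_{bc}+d_{ca}$.

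**Lower bound.** We adapt the "long edges" rounding of [NZ] to (2). A random hyperplane cuts an edge with probability $g(d)=\arccos(1-2d)/\pi$. For $t\in[2/3,1]$ put
$$r(t)=\frac{1-t/2}{g(1-t/2)},\qquad Q(t)=1-\alpha_0r(t),\qquad\alpha_0=0.8958.$$
The function $d/g(d)$ increases on $[1/2,2/3]$, from $1$ to less than $1.1$. So $Q$ is positive and increasing, and $Q(1)=1-\alpha_0$.

Choose a random hyperplane. With probability $\alpha_0$, return its cut. Otherwise choose a threshold $t\in[2/3,1]$, in such a way that the overall probability of choosing a threshold at most $t'$ is $Q(t')$. Return all edges with $d>t$, together with the cut edges with $d\ge1-t/2$.

A returned triangle would contain an uncut edge, so its three values of $d$ would sum to more than $2$. By (2), no marked triangle is returned. We show that each edge is returned with probability at least $\alpha_0d$.

- If $d<1/2$, the probability is at least $\alpha_0g(d)\ge\alpha_0d$.
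- If $1/2\le d\le2/3$, it is at least $g(d)(1-Q(2-2d))=\alpha_0d$.
- If $d>2/3$, it is $g(d)+(1-g(d))Q(d)$. This is at least $\alpha_0d$ exactly when $d+(1-g(d))r(d)\le1/\alpha_0$.

For the last inequality write $d=1-s^2$, with $s^2\le1/3$. Then
$$1-g(d)=\tfrac2\pi\arcsin s\le\tfrac2\pi s\big(1+\tfrac16s^2+0.095s^4\big),$$
$$r(d)\le\frac{1+s^2}{1+2s^2/\pi}\le1+0.3634s^2-0.19s^4.$$
Multiplying out gives
$$d+(1-g(d))r(d)\le1+0.6367s-s^2+0.3375s^3.$$
This cubic is concave on our interval. Its maximum, attained near $s=0.3989$, is less than $1.1163<1/\alpha_0$. Hence $\alpha(K_2,\mathfrak G_3)\ge0.8958$.

**Upper bound.** We discretise the sphere, as in [FS02]. Fix a small $\eta$ and a large $n$. Partition the unit sphere in $\mathbb R^n$ into cells of diameter at most $\eta$, each with a representative. Join two cells if their representatives have inner product within $3\eta$ of $-1/3$, and mark all triangles.

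Let $g_1,g_2,g_3$ be standard Gaussian vectors with pairwise correlation $-1/3$. The directions of $g_1,g_2$ lie in adjacent cells with probability $1-o_n(1)$. Conditioning on this event defines the edge weights.

Add private orthogonal components to the representatives, so that all inner products between distinct cells are multiplied by $1-9\eta$. Every edge then has $2/3-O(\eta)\le d\le2/3$. Thus the vectors are feasible, and $\mathrm{sdp}\ge2/3-O(\eta)$.

Given a triangle-free subgraph, let $f_{ij}$ indicate that the cells of $g_i,g_j$ form one of its edges, and put $p=\mathbb Ef_{12}$. As the three indicators are never all $1$,
$$f_{12}+f_{13}+f_{23}\le[f_{12}\ne f_{13}]+[f_{12}\ne f_{23}]+[f_{13}\ne f_{23}].$$
By symmetry, $p\le\Pr[f_{12}\ne f_{13}]$.

Given $g_1$, the vectors $g_2,g_3$ have the same law and correlation $-1/2$. By Borell's theorem [Bor85], a set of Gaussian measure $r$ separates such a pair with probability at most the value $\psi(r)$ attained by a half-space. With $\Phi$ the normal distribution function, this value is [Owe56]
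$$\psi(\Phi(t))=\frac2\pi\int_0^{\pi/3}e^{-t^2/(2\cos^2\theta)}\,d\theta.$$
The function $\psi$ is concave, since $\psi'(\Phi(t))=2-4\Phi(\sqrt3\,t)$. Jensen's inequality gives $p\le\psi(p)$.

At $t=0.303$ we have $0.6190<\Phi(t)<0.61906$, while the bound $e^{-v}\le1-v+v^2/2$ gives $\psi(\Phi(t))<0.6184$. As $\psi(r)/r$ is non-increasing, $p<0.61906$. Letting $n\to\infty$ and $\eta\to0$ gives $\alpha(K_2,\mathfrak G_3)\le1.5\cdot0.61906<0.9286$. ∎

## 6 A regularity lemma for correlated strings

We work in an ultraproduct of finite probability spaces, with its Loeb measure [ES12]. All random variables are *internal*, that is, given by a random variable on each finite space. Independence is meant in the finite spaces.

For a tuple $Z$, let $\langle Z\rangle$ be the σ-algebra generated by the events $\{Z\in A\}$ with $A$ internal. Up to null sets, a bounded $\langle Z\rangle$-measurable function is the standard part of an internal function of $Z$. Conditional expectations given $Z$ are computed in the finite spaces. We write $f\in\mathcal A$ if $f$ is bounded and $\mathcal A$-measurable up to null sets, and $f\perp\mathcal A$ if $\mathbb E[f\mid\mathcal A]=0$.

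The products $g(Z)g'(Z')$ span a dense subspace of $L^2(\langle Z\rangle\vee\langle Z'\rangle)$. This join is usually much smaller than $\langle Z,Z'\rangle$. An event belongs to it exactly when, for every $\epsilon>0$, it is determined up to error $\epsilon$ by a finite colouring of $Z$ and a finite colouring of $Z'$.

**Lemma 5.** *Suppose that $\Pi$ is a function of $Z_1$ and also of $Z_2$, and that $W$ is independent of $(Z_1,Z_2)$ given $\Pi$. If $f\in\langle Z_1,W\rangle\vee\langle Z_2,W\rangle$, then $\mathbb E[f\mid Z_1,Z_2]\in\langle Z_1\rangle\vee\langle Z_2\rangle$.*

*Proof.* We may assume $f=g_1(Z_1,W)g_2(Z_2,W)$ with $|g_i|\le1$. For each value of $\Pi$, draw $n$ independent samples $W^i$ from the conditional law of $W$. The average of $g_1(Z_1,W^i)g_2(Z_2,W^i)$ approximates $\mathbb E[f\mid Z_1,Z_2]$ with mean squared error at most $1/n$. Fix samples that achieve this, as functions of $\Pi$. The average then lies in $\langle Z_1\rangle\vee\langle Z_2\rangle$. Let $n\to\infty$. ∎

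The next lemma has a simple reading. Two players hold correlated strings. If they can compute $f$ with bounded communication once most coordinates are revealed, then they can do so with nothing revealed. We write $x_{-J}$ for the restriction of a string $x$ to the complement of $J$.

**Lemma 6.** *Let $\mu$ be a fixed distribution on $\Omega^2$ with full support, and let $\theta=2/m$ for an integer $m\ge3$. Let $s,t$ be independent given $R$, and let $(x,y)\sim\mu^\Lambda$ be independent of $(R,s,t)$. Let $J$ be a $\theta$-random subset of $\Lambda$, independent of all of these. If $f\in\langle R,s,t,x,y\rangle$ and*
$$f\in\langle R,J,s,x,y_{-J}\rangle\vee\langle R,J,t,y,x_{-J}\rangle,$$
*then $f\in\langle R,s,x\rangle\vee\langle R,t,y\rangle$.*

*Proof.* Partition $\Lambda$ uniformly at random into $A_1,\dots,A_m$, and let $A_j'$ be a $\theta$-random subset of $A_j$. Put
$$\Pi_j=(R,A_1,\dots,A_m,A'_1,\dots,A'_j),\qquad\Lambda_j=A'_1\cup\dots\cup A'_j\cup A_{j+1}\cup\dots\cup A_m.$$
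For a set $K$ determined by $\Pi$, write
$$\mathcal C(\Pi,K)=\langle\Pi,s,x,y_{-K}\rangle\vee\langle\Pi,t,y,x_{-K}\rangle.$$
Suppose that the conclusion fails. We construct nonzero functions $f_j\in\langle\Pi_j,s,t,x_{\Lambda_j},y_{\Lambda_j}\rangle$, for $j=0,\dots,m$, such that

- (a) $f_j\perp\mathcal C(\Pi_j,\Lambda)$;
- (b) $f_j\in\mathcal C(\Pi_j,A_i\cup A_{i'})$ for all $i\ne i'$;
- (c) $f_j\in\mathcal C(\Pi_m,\Lambda_m)$.

This gives a contradiction. Indeed, $f_m$ does not depend on the coordinates outside $\Lambda_m$. Averaging over them in (c), by Lemma 5, gives $f_m\in\mathcal C(\Pi_m,\Lambda)$, contrary to (a).

We first record three operations that preserve (a)–(c). The first is multiplication by a function of $(\Pi_j,s,x)$ or of $(\Pi_j,t,y)$. The second is replacing $\Pi_j$ by $\Pi_{j+1}$. The third is averaging $(x,y)$ over the coordinates outside a set determined by $\Pi_j$. For the last two, Lemma 5 shows that the corresponding conditional expectations preserve the algebras $\mathcal C$. They preserve orthogonality because they are self-adjoint.

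Let $f_0=f-\mathbb E[f\mid\langle R,s,x\rangle\vee\langle R,t,y\rangle]$. It satisfies (a) by the same use of Lemma 5. It satisfies (b) and (c) because $A_i\cup A_{i'}$ and $\Lambda_m$ are distributed as $J$.

Now suppose that $f_{j-1}$ is given. Discard the coordinates outside $\Lambda_{j-1}$; by Lemma 5, (b) still holds for the shortened strings. Put
$$\xi=x_{A_j},\quad\zeta=y_{A_j},\quad Z=(\Pi_{j-1},s,x_{-A_j}),\quad Z'=(\Pi_{j-1},t,y_{-A_j}).$$

*Step 1: one-sided colourings.* Let $t_0=t$, and let $t_i$ be the restriction of $y$ to $A_i$, for $i\in[m]\setminus\{j\}$. Given $Z$, the variables $t_i$ and the pair $(\xi,\zeta)$ are mutually independent. For a set $S$ of indices let
$$\mathcal D_S=\langle Z,\xi,t_S\rangle\vee\langle Z,Z',\zeta\rangle.$$
We claim that $\mathcal D_S\cap\mathcal D_{S'}=\mathcal D_{S\cap S'}$. It suffices to show that a function $h$ in both algebras with $h\perp\mathcal D_{S\cap S'}$ is zero.

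Take $g'\in\langle Z,Z',\zeta\rangle$. Then $hg'\in\mathcal D_{S'}$ and $hg'\perp\mathcal D_{S\cap S'}$. Averaging over the $t_i$ with $i\notin S$, Lemma 5 gives
$$\mathbb E[hg'\mid Z,\xi,\zeta,t_S]\in\langle Z,\xi,t_{S\cap S'}\rangle\vee\langle Z,\zeta,t_S\rangle\subseteq\mathcal D_{S\cap S'}.$$
So this conditional expectation is orthogonal to $hg'$, and therefore vanishes. Hence $h$ is orthogonal to $gg'$ for every $g\in\langle Z,\xi,t_S\rangle$. Thus $h\perp\mathcal D_S$, and $h=0$.

Property (b) for $A_j\cup A_i$ puts $f_{j-1}$ in $\mathcal D_S$, where $S$ omits $0$ and $i$. Intersecting over $i$, and repeating the argument with the two players exchanged, we get
$$f_{j-1}\in\langle Z,\xi\rangle\vee\langle Z,Z',\zeta\rangle\quad\text{and}\quad f_{j-1}\in\langle Z',\zeta\rangle\vee\langle Z,Z',\xi\rangle.\tag{3}$$

*Step 2: combining the two sides.* Write $\mu=(1-\theta_0)\nu+\theta_0\,\mathrm{unif}$ with $0<\theta_0<1$. Generate $(\xi,\zeta)$ by choosing a $\theta_0$-random set $O\subseteq A_j$, and sampling uniformly on $O$ and from $\nu$ elsewhere. Put
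$$\Theta=(Z,Z',O,\xi_{-O},\zeta_{-O}),\quad\mathcal A=\langle Z,\xi\rangle\vee\langle\Theta\rangle,\quad\mathcal B=\langle Z',\zeta\rangle\vee\langle\Theta\rangle.$$
Given $\Theta$, the strings $\xi$ and $\zeta$ are independent. So for $g\in\langle\Theta,\xi\rangle$ and $g'\in\mathcal B$,
$$\mathbb E[gg'\mid\mathcal A\vee\langle\Theta,\zeta\rangle]=\mathbb E[g\mid\mathcal A]\,g'\in\mathcal A\vee\mathcal B.$$
By (3), $f_{j-1}$ is a limit of sums of such products, and it is fixed by this conditional expectation. Therefore $f_{j-1}\in\mathcal A\vee\mathcal B$.

As $f_{j-1}\neq0$, there are $g\in\langle Z,\xi\rangle$ and $g'\in\langle Z',\zeta\rangle$ such that $h=f_{j-1}gg'$ satisfies $\mathbb E[h\mid\Theta]\ne0$.

*Step 3: thinning $A_j$.* In the finite spaces, take the Efron–Stein decomposition of $h$ in the coordinate pairs of $A_j$, with $Z,Z'$ fixed. Let $W_d$ be the expected squared norm of its degree-$d$ part.

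Conditioning on $\Theta$ acts separately on each coordinate. It reduces the squared norm of a mean-zero function of one coordinate by $\theta_0$ times its variance under the uniform distribution. So, for some $\rho<1$ depending only on $\mu$ and $\theta_0$,
$$\|\mathbb E[h\mid\Theta]\|^2\le\sum_d\rho^dW_d.$$
Hence $\sum_{d\le d_0}W_d$ has positive standard part for some finite $d_0$.

Let $f_j$ be the average of $h$ over the coordinates in $A_j\setminus A'_j$. Then $\|f_j\|^2=\sum_d\theta^dW_d$, so $f_j\ne0$. It satisfies (a)–(c), having been obtained from $f_{j-1}$ by our three operations. ∎

## 7 Hardness of MaxPCSP(G, H)

This section proves Theorem 4. A *unique game* is a multiset of constraints $(u,v,\pi)$ on a bipartite graph, where $\pi$ is a permutation of $[D]$. A labelling satisfies the constraint if $\pi$ maps the label of $u$ to the label of $v$. The *value* is the largest fraction of constraints satisfied by a labelling.

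**Conjecture 7** (UGC [Kho02]; see [Ope26]). *For all $\gamma,\gamma'>0$ there is $D$ such that it is NP-hard to distinguish unique games of value at least $1-\gamma'$ from those of value at most $\gamma$.*

We use two known analytic results. The first is reverse hypercontractivity.

**Theorem 8** ([Bor82, MOS13]). *Let $(U_\ell,W_\ell)$ be independent pairs. Suppose either that all of them are finite-valued, with every pair of values having probability at least $\theta$, or that all of them are jointly Gaussian with maximal correlation at most $1-\theta$. There is $\kappa=\kappa(\theta)\ge1$ such that, for all $A$ and $B$,*
$$\Pr[U\in A,W\in B]\ge(\Pr[U\in A]\Pr[W\in B])^\kappa.$$

The second is the invariance principle. The *influence* of a coordinate on a function is the expected variance in that coordinate.

**Theorem 9** ([MOO10], [IM12, Section 3]). *Fix a finite probability space, numbers $\delta,\epsilon>0$, and a Lipschitz function $\Psi:\mathbb R^r\to\mathbb R$. There is $\tau_0>0$ with the following property. Let $h_1,\dots,h_r$ be $[0,1]$-valued functions on a power of the space, written as multilinear polynomials in an orthonormal basis. Suppose that their influences are at most $\tau_0$, and that their squared norms above each degree $d$ are at most $(1-\delta)^{2d}$. Then replacing the non-constant basis functions by independent standard Gaussians changes $\mathbb E\Psi(h_1,\dots,h_r)$ by at most $\epsilon$.*

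We begin by simplifying the marked graph.

**Lemma 10.** *For every marked graph $X$ and $\epsilon>0$ there is a marked graph $X'$ with $\mathrm{sdp}(X')\ge\mathrm{sdp}(X)$ and $\mathrm{opt}(X')\le\mathrm{opt}(X)+\epsilon$, in which the marked obstacles are injective and any two of them share at most two vertices.*

*Proof.* Replace each vertex by $n$ copies, and each edge by a complete bipartite graph with evenly divided weight. A marked obstacle $(F,\varphi)$ has $n^{|V(F)|}$ lifts. If $F$ has two vertices, mark all of them. Otherwise mark $An^2$ independent uniformly random lifts. Copying the vectors shows that the SDP value does not decrease.

Fix $\eta>0$. There are $2^{O(n^2)}$ pairs $(\sigma,S)$. Take $A$ large and apply a Chernoff bound and a union bound. With high probability, every pair that realises an $\eta$-fraction of the lifts of an obstacle with at least three vertices realises at least $\eta An^2/2$ of its sampled lifts.

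In expectation, only $O(n)$ sampled lifts are non-injective or share three vertices with another one. Unmark these. For large $n$ we obtain $X'$ in which every solution realises less than an $\eta$-fraction of the lifts of each marked obstacle.

Given a solution of $X'$, choose a random copy of each vertex of $X$. This preserves the weight in expectation. Suppose it realises $(F,\varphi)$ with probability $p$. Choose instead $k$ independent copies of each vertex of $\varphi(V(F))$. Applying Jensen's inequality once for each vertex, all transversals of these copies realise the obstacle with probability at least $p^{k^k}$. In that event, a lift that uses a separate copy for each vertex of $F$ is realised too. So $p^{k^k}\le\eta$. Output the empty edge set whenever an obstacle is realised, and take $\eta$ small. ∎

From now on $X=(V,E)$ has the form given by Lemma 10, and "obstacle" means marked obstacle. We regard an obstacle as a subgraph $T$ of $X$ with a colouring $\sigma_T$. An *item* is an edge of $X$ or an obstacle.

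Fix $\delta\ll\epsilon$. Let $(\mu_I^\circ)$, indexed by the items, be the $\delta$-noisy version of an optimal SDP solution, and let $\mu_v$ denote its vertex marginals. Obtain $\mu_I$ from $\mu^\circ_I$ by independently resampling each coordinate $v$ from $\mu_v$ with probability $\delta$. All these distributions have full support, and the objective value of $(\mu_{ab})$ is at least $\mathrm{sdp}(X)-4\delta$.

**Definition 11.** A *feature* is a triple $p=(a,b,T)$, where $ab$ is an edge of the obstacle $T$. Its *head* is $a$ and its *edge* is $ab$. A set $U\subseteq V$ divides $V$ into two sides. The feature $p$ is *blind* at $U$ if $a$ and $b$ are on the same side, or if $b$ is the only vertex of $T$ on its side. Two features are *separable* if both are blind at some $U$ that separates their heads.

We need two examples.

- (S1) Features with disjoint edges are separable. Take $U$ to be one of the edges.
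- (S2) The feature $(a,b,T)$ is separable from every feature with edge $bc$, where $c\notin T$. Take $U=V(T)\setminus\{b\}$.

For every unordered separable pair, fix one witness $U$. These witnesses, listed with repetitions, are the *blocks*. Let $\mathfrak B$ be the list of blocks, and let $\mathfrak B_p$ consist of the blocks chosen for pairs containing $p$. Distinct features with the same head have disjoint sets $\mathfrak B_p$.

**Reduction.** Given a unique game, sample a tuple $\mathbf e$ of independent uniform constraints $e_U=(u_U,v_U,\pi_U)$, one for each block. The *address* $z_a$ of $a\in V$ is the tuple whose entry at $U$ is $u_U$ if $a\in U$, and $v_U$ otherwise. Each address has its own copy of the label set $\Lambda=[D]^{\mathfrak B}$. Given $\mathbf e$, the permutations $\pi_U$ identify the copies belonging to the $z_a$ with one another.

The vertices of $Y$ are the triples $(a,z,x)$, where $a\in V$, $z$ is an address, and $x\in\Omega^\Lambda$. The *test* for an item $I$ samples $\mathbf e$ and makes one independent draw from $\mu_I$ for each identified label. This gives strings $x_v$, and hence vertices $\hat v=(v,z_v,x_v)$, for $v\in I$.

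The weight of an edge of $Y$ is its probability of being produced by choosing $ab$ according to $w$ and running the test for $ab$. The graph $Y$ has polynomial size. The finitely many real constants in its weights can be rounded to rationals with arbitrarily small relative error.

**Completeness.** Suppose that a labelling satisfies a $(1-\gamma')$-fraction of the constraints. It gives every address $z$ a label $\ell(z)\in\Lambda$. Map $(a,z,x)$ to $x_{\ell(z)}$. If all constraints in $\mathbf e$ are satisfied, the images of $\hat a,\hat b$ have law $\mu_{ab}$. Thus $\mathrm{OPT}_G(Y)\ge\mathrm{sdp}(X)-4\delta-|\mathfrak B|\gamma'$, which suffices when $\gamma'$ is small.

**Colouring the vertices.** The *view* of an edge $ab$ consists of $\hat a$, $\hat b$, and the constraints in the blocks that separate $a$ from $b$. Its law is the same in every test that involves $ab$. The *view* of a feature with head $a$ consists of $\hat a$ and the constraints in the blocks at which the feature is not blind.

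**Lemma 12.** *For every $\epsilon_1>0$ there is $C$ such that the following holds for every unique game and every solution $(\sigma,S)$ of $Y$. Each feature $p=(a,b,T)$ has a function $\chi_p$ of its view, which takes at most $C$ values and determines $\sigma(\hat a)$. Each edge $ab$ of $X$ has a Boolean function $\bar f_{ab}$ of the $\chi_p$ with edge $ab$. Moreover:*

1. *in the test for $ab$, $\Pr[\hat a\hat b\in S\text{ and }\bar f_{ab}=0]\le\epsilon_1$;*
2. *in the test for an obstacle $T$, the colours $\sigma(\hat v)$ and the edges with $\bar f_{ab}=1$ realise $T$ with probability at most $\epsilon_1$.*

*Proof.* If not, take a counterexample for every $C$ and pass to the ultraproduct. Let $f_{ab}$ indicate that $\hat a\hat b\in S$. With these functions, every obstacle is realised with probability zero.

We enlarge the functions $f_{ab}$ one edge at a time. For an obstacle $T$ containing the edge $ab$, let $\phi$ indicate that $\sigma(\hat v)=\sigma_T(v)$ for all $v\in T$, and that the current functions of all other edges of $T$ equal $1$. Let $K$ be the conditional expectation of $\phi$ given the view of $ab$, and put $f_{ab}^T=[K=0]$.

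Replace $f_{ab}$ by an internal version of $\prod_Tf^T_{ab}$, where $T$ ranges over the obstacles containing the edge $ab$. Since $\mathbb E[f_{ab}K]=0$ for each $T$, the new function is at least the old one almost everywhere. Every obstacle is still realised with probability zero. We claim that
$$f_{ab}^T\in\langle\text{view of }(a,b,T)\rangle\vee\langle\text{view of }(b,a,T)\rangle.\tag{4}$$
Once all edges have been processed, (4) lets us approximate each $f^T_{ab}$ arbitrarily well using finite internal colourings of the two views. Append $\sigma$ to these colourings. By Łoś's theorem, the lemma then holds with a single $C$ for a set of counterexamples in the ultrafilter, a contradiction.

If $T$ has two vertices, then $f_{ab}^T$ is a function of $\sigma(\hat a)$ and $\sigma(\hat b)$, and (4) is clear. Otherwise, let $s$ consist of the constraints in the blocks where $a$ is the only vertex of $T$ on its side. Define $t$ in the same way for $b$. Let $R$ record:

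- the entry of $z_b$ in each block of $s$, and the entry of $z_a$ in each block of $t$;
- the whole constraint in every other block that separates $a$ from $b$;
- the common entry of $z_a$ and $z_b$ in each remaining block.

Then $s$ and $t$ are independent given $R$. Index all strings by the labels of a reference address, namely $z_a$ with its entries in the blocks of $s$ replaced by those of $z_b$. This address is determined by $R$. Write $x,y$ for the strings of $a,b$ in this indexing. The view of $ab$ is now $(R,s,t,x,y)$, and the two views in (4) are $(R,s,x)$ and $(R,t,y)$.

Let $W$ consist of the strings of the other vertices of $T$, and the constraints in the blocks that do not separate $a$ from $b$. No block of $t$ separates two vertices of $T-b$, and no block of $s$ separates two vertices of $T-a$. Therefore
$$\phi=\phi_1(R,s,x,W)\,\phi_2(R,t,y,W).$$

Choose $\theta=2/m$ smaller than half the least atom of $\mu_T$, and an independent $\theta$-random set $J\subseteq\Lambda$. Generate the strings in $W$ uniformly at the labels in $J$. At the other labels, use the residual distribution that makes the conditional law given $(x_\ell,y_\ell)$ correct. This residual distribution has full support.

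Given $(R,J,x_{-J},y_{-J})$, the variable $W$ is independent of the view of $ab$. By Lemma 5,
$$K_J:=\mathbb E[\phi\mid R,s,t,x,y,J]\in\langle R,J,s,x,y_{-J}\rangle\vee\langle R,J,t,y,x_{-J}\rangle.$$

We check that $[K_J=0]=[K=0]$ almost everywhere. As $K$ is the average of $K_J$, the event $K=0$ implies $K_J=0$. For the converse, fix the view of $ab$ in a finite space. Apply Theorem 8 to the pairs formed by $[\ell\in J]$ and the symbols of $W$ at $\ell$. Then average over the constraints in $W$ by Jensen's inequality. For every $\eta>0$ this gives
$$\eta\ge\Pr[K_J<\eta,\ \phi=1]\ge(\Pr[K_J<\eta]\cdot K)^\kappa.$$
Letting $\eta\to0$ in the ultraproduct proves the converse. So $f_{ab}^T$ satisfies the hypothesis of Lemma 6, which gives (4). ∎

**Influential labels.** Let $\chi$ be a finite-valued function of $x\sim\mu_v^\Lambda$. Define $\iota_\ell(\chi)$ to be the conditional mutual information
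$$\iota_\ell(\chi)=\mathrm{MI}\big(\chi(x);x_\ell\mid N,x_N\big),$$
where $N$ is a $(1-\delta)$-random subset of $\Lambda\setminus\{\ell\}$. Let $h(x^\circ)$ be the law of $\chi(x)$ when $x$ is obtained from $x^\circ$ by resampling each coordinate with probability $\delta$.

**Lemma 13.** *The quantity $\iota_\ell(\chi)$ does not decrease when $\chi$ is refined. Moreover,*
$$\sum_\ell\iota_\ell(\chi)\le\delta^{-1}\log|\mathrm{range}(\chi)|\qquad\text{and}\qquad\mathbb E\|h-\mathbb E_\ell h\|_1^2\le2\iota_\ell(\chi),$$
*where $\mathbb E_\ell$ averages over coordinate $\ell$.*

*Proof.* For fixed $N$, independence gives $\mathrm{MI}(\chi;x_\ell\mid x_N)=\mathrm{MI}(\chi,x_N;x_\ell)$. This is monotone in both $\chi$ and $N$.

Let $\omega(\lambda)=\mathrm{MI}(\chi;x_N\mid N)$ for a $\lambda$-random $N\subseteq\Lambda$. Its derivative is $\sum_\ell\mathrm{MI}(\chi;x_\ell\mid N,x_{N\setminus\{\ell\}})$, which is non-decreasing in $\lambda$. So $\delta\omega'(1-\delta)\le\omega(1)$, which is the first inequality.

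Finally, $h-\mathbb E_\ell h$ is $1-\delta$ times the average, over $N\subseteq\Lambda\setminus\{\ell\}$, of the difference between the laws of $\chi$ given $x_{N\cup\{\ell\}}$ and given $x_N$. Apply the inequalities of Jensen and Pinsker. ∎

For an item $I$ and $v\in I$, let $\chi_{v,I}$ be the tuple of those $\chi_p$ whose head is $v$ and whose edge is an edge of $I$. For fixed $\mathbf e$, it is a function of $x_v$. Given $\tau>0$, call a label $\ell$ *active* at $(v,I)$ if $\iota_\ell(\chi_{v,I})\ge\tau$.

**Lemma 14.** *For all $C$ and $\tau,\epsilon_1>0$ there is $\gamma>0$ such that, if the unique game has value at most $\gamma$, the following holds with probability at least $1-\epsilon_1$ over $\mathbf e$. Every label $\ell$ has an item $I_\ell$ such that, for every item $I\ne I_\ell$, the set of $v\in I$ with $\ell$ active at $(v,I)$ either has at most one element or is an edge of both $I$ and $I_\ell$.*

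*Proof.* Fix $(v,I)$, and let $\mathcal Q$ be the set of $r$ features that make up $\chi_{v,I}$. We may assume $r\ge1$. By Lemma 13, at most $B=r\log C/(\delta\tau)$ labels are active.

Say that $p\in\mathcal Q$ *carries* a label $\ell$ of $z_v$ if
$$\Pr[\ell\text{ is active at }(v,I)\mid z_v,(e_U)_{U\notin\mathfrak B_p}]\ge\eta.$$
Thus $p$ carries at most $B/\eta$ labels. Call an active label *stray* if no $p\in\mathcal Q$ carries it.

*Step 1: stray labels are rare.* Condition on $z_v$ and on the constraints outside all the $\mathfrak B_p$ with $p\in\mathcal Q$. The tuples $\mathbf e_p=(e_U)_{U\in\mathfrak B_p}$ are independent. Since $p$ is blind at these blocks, $\chi_p$ does not depend on $\mathbf e_p$.

Take $n$ independent samples of each $\mathbf e_p$, forming a grid of $n^r$ points. At most $rn^{r-1}$ different functions $\chi_p$ occur on the grid. Applying Lemma 13 to the tuple of all of them, at most $Bn^{r-1}$ labels are active anywhere on the grid.

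Let $b_\ell$ indicate that $\ell$ is stray. Consider two grid points that use different samples of $\mathbf e_p$, and possibly of other tuples. The expected number of labels that are stray at both is at most
$$\sum_\ell\|\mathbb E_{\mathbf e_p}b_\ell\|_2^2=\sum_\ell\mathbb E[b_\ell\cdot\mathbb E_{\mathbf e_p}b_\ell]\le\eta B.$$
The number of pairs (point, stray label) is at most the number of distinct stray labels plus the number of such coincidences. So the expected number of stray labels at one point is at most $B/n+n^r\eta B$. Choose $n$ large and then $\eta$ small. With probability at least $1-\epsilon_1/2$, no pair $(v,I)$ has a stray label.

*Step 2: separable features do not share labels.* Let $p,p'$ be separable, with chosen block $U$. Consider a list of labels carried by $p$ and a list carried by $p'$. Once the other blocks are fixed, one list depends on $e_U$ only through $u_U$, and the other only through $v_U$.

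Let each endpoint choose a random label from its list and answer with its $U$-component. If the lists meet under the identification, this satisfies $e_U$ with probability at least $(\eta/B)^2$, where $B$ is now the largest of the bounds above. So the lists meet with probability at most $\gamma(B/\eta)^2$. For small $\gamma$, with probability at least $1-\epsilon_1/2$, no label is carried by two separable features.

*Step 3: choosing $I_\ell$.* Assume that both good events hold. Let $\mathcal P$ be the set of features that carry $\ell$ for some $(v,I)$. Let $V_I$ be the set of heads of those features in $\mathcal P$ whose edge is an edge of $I$. It contains every $v$ with $\ell$ active at $(v,I)$. By (S1), the edges of $\mathcal P$ meet pairwise, so they form a triangle or a star.

Suppose they form a triangle. By (S2), the obstacle of each feature in $\mathcal P$ contains all three vertices. So these obstacles coincide; call this obstacle $I_\ell$. The three edges are edges of $I_\ell$, and any other item contains at most one of them. The conclusion follows.

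Suppose they form a star with centre $c$. If no head differs from $c$, any $I_\ell$ works. Otherwise choose $(a,c,T)\in\mathcal P$ and put $I_\ell=T$. If also $(a',c,T')\in\mathcal P$ with $a'\ne a$, then (S2) gives $a'\in T$ and $a\in T'$. So $T'=T$.

Thus all heads lie in $T$, and each head other than $c$ is joined to $c$ by an edge of $T$. If $|V_I|\ge2$, then $I$ contains one of these edges. If also $I\ne T$, then $I$ and $T$ have no further common vertex, so $V_I$ is that edge. ∎

**Soundness.** Suppose that $Y$ has a solution of weight greater than $\mathrm{opt}(X)+\epsilon$. We obtain a contradiction when the game has value at most $\gamma$. The constants are chosen in the order $\epsilon_1,C,\tau_0,\tau,\gamma$, and none depends on $D$.

Apply Lemma 12, and fix $\mathbf e$ satisfying the conclusion of Lemma 14. Let $\chi_v$ be the tuple of all $\chi_p$ with head $v$, and let $h_v$ be the associated function from Lemma 13. Its values are distributions on the range of $\chi_v$. Given $\mathbf e$, the test for $I$ amounts to drawing strings $(x^\circ_v)_{v\in I}$ from $(\mu^\circ_I)^\Lambda$, and then drawing each $\chi_v$ independently from $h_v(x^\circ_v)$.

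*A bounded set of labels.* Let $j_\ell=\sum_v\iota_\ell(\chi_v)$. By Lemma 13, $\sum_\ell j_\ell$ is bounded in terms of $X$, $C$ and $\delta$. Also, the influences of $\ell$ on the components of $h_v$ sum to at most $2j_\ell$. Let $\theta_1$ be the least atom of any $\mu_v$, and define
$$L_0=\varnothing,\qquad L_{i+1}=L_i\cup\{\ell:2j_\ell>\tau_0\theta_1^{|L_i|}\}.$$
For some bounded $i$, the sum of $2j_\ell$ over $L_{i+1}\setminus L_i$ is at most $\epsilon_1\tau_0$. Put $L=L_i$. Its size is bounded independently of $D$ and $\tau$.

Fix the symbols of $x^\circ_v$ on $L$ at random. Each label outside $L_{i+1}$ then has influence at most $\tau_0$ on every component of $h_v$. By Markov's inequality, with probability at least $1-\epsilon_1$ the same holds for all labels in $L_{i+1}\setminus L$.

*The rounding.* For each $v$, choose an orthonormal basis of the mean-zero functions on $(\Omega,\mu_v)$. In these bases, the Gram matrix of the centred vectors of the noisy SDP solution is a positive definite matrix $M$, with one block for each pair of vertices.

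Let $M_I$ be the covariance matrix of the basis functions under $\mu^\circ_I$. It is positive definite. It agrees with $M$ on the diagonal blocks and on the edges of $I$.

We round $X$ as follows, treating different labels independently.

1. For $\ell\in L$, draw the symbols $(x^\circ_{v,\ell})_{v\in V}$ from $\mu^\circ_{I_\ell}$ on $I_\ell$, and independently from $\mu_v$ elsewhere.
2. For $\ell\notin L$, draw a Gaussian vector $(\mathbf g_{v,\ell})_{v\in V}$ with covariance $M$.
3. Evaluate $h_v$ using the symbols on $L$, with $\mathbf g_{v,\ell}$ in place of the basis functions outside $L$. Project the result onto the simplex, and draw a value of $\chi_v$ from it.
4. Read off the colour of $v$ from $\chi_v$, choosing it arbitrarily if $v$ is in no obstacle. Keep the edges with $\bar f_{ab}=1$.

For an edge $I$, consider the event that it is kept. For an obstacle $I$, consider the event that it is realised. Either event is determined by $(\chi_{v,I})_{v\in I}$. We move from the test to the rounding in three steps.

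First, at each $\ell\in L$ in turn, replace $\mu_I^\circ$ by the law used in the rounding. By Lemma 14, the two laws agree on the set of vertices where $\ell$ is active. They also have the same vertex marginals. At every other vertex, averaging the law of $\chi_{v,I}$ over coordinate $\ell$ costs at most $\sqrt{2\tau}$, by Lemma 13. So the probability changes by at most $2k|L|\sqrt{2\tau}$. Choose $\tau$ so that this is at most $\epsilon_1$.

Second, fix the symbols on $L$ and replace the other coordinates by Gaussians with covariance $M_I$. The probability of the event is a Lipschitz function of the vectors $h_v$, after projection onto the simplex. The resampling in the definition of $h_v$ gives the required decay of high degrees. Except with probability $k\epsilon_1$, all influences are at most $\tau_0$. By Theorem 9, for a suitable $\tau_0$, the probability changes by at most $(k+1)\epsilon_1$.

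Third, replace $M_I$ by the restriction of $M$ to $I$. For an edge, nothing changes. For an obstacle, both matrices are positive definite. So they are joined by a finite sequence of positive definite matrices, each differing from the previous one only at one pair $a,c$ that is not an edge of $I$. This sequence depends only on the noisy SDP solution.

In one such move, condition on all the randomness used by the vertices of $I$ except $\mathbf g_a$ and $\mathbf g_c$. As $ac$ is not an edge of $I$, the event has the form $\{\mathbf g_a\in A\}\cap\{\mathbf g_c\in A'\}$. The conditional law of $\mathbf g_a$ alone is the same before and after the move, and so is that of $\mathbf g_c$. By Theorem 8, the conditional probabilities satisfy
$$p_{\rm after}\le\sqrt{\Pr[A]\Pr[A']}\le p_{\rm before}^{1/(2\kappa)}.$$
By Jensen's inequality, the same bound holds without conditioning. So the third step raises the probability from $p$ to at most $p^{c_0}$. Here $c_0\in(0,1]$ depends only on the noisy SDP solution, and in particular not on $\epsilon_1$ or $C$.

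Finally, average over $\mathbf e$. Output the empty edge set if $\mathbf e$ fails Lemma 14 or if an obstacle is realised. By Lemma 12 and one more use of Jensen's inequality, this random solution of $X$ has expected weight at least
$$\mathrm{opt}(X)+\epsilon-O_X(\epsilon_1^{c_0}).$$
For small $\epsilon_1$ this exceeds $\mathrm{opt}(X)$, a contradiction. Together with completeness, Lemma 10 and the UGC, this proves Theorem 4. ∎

Our hard instances have weights, or equivalently parallel edges. The question of [NZ] about simple unweighted inputs remains open here, as does the extension of Theorem 1 to relations of higher arity.

## References

- [BBN26] D. Banakh, A. Barsukov, T.-V. Nakajima. Towards infinite PCSP: a dichotomy for monochromatic cliques. LICS 2026. arXiv:2605.09815.
- [BGS23] J. Brakensiek, V. Guruswami, S. Sandeep. SDPs and robust satisfiability of promise CSP. STOC 2023.
- [BKM24] A. Bhangale, S. Khot, D. Minzer. On approximability of satisfiable $k$-CSPs: IV. STOC 2024.
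- [Bor82] C. Borell. Positivity improving operators and hypercontractivity. *Math. Z.* 180, 1982.
- [Bor85] C. Borell. Geometric bounds on the Ornstein–Uhlenbeck velocity process. *Z. Wahrsch. Verw. Gebiete* 70, 1985.
- [CM23] V. Chatziafratis, K. Makarychev. Triplet reconstruction and all other phylogenetic CSPs are approximation resistant. FOCS 2023.
- [ES12] G. Elek, B. Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. *Adv. Math.* 231, 2012.
- [FS02] U. Feige, G. Schechtman. On the optimality of the random hyperplane rounding technique for MAX CUT. *Random Struct. Algorithms* 20, 2002.
- [FV98] T. Feder, M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28, 1998.
- [FZ22] J. Fox, Y. Zhao. Removal lemmas and approximate homomorphisms. *Combin. Probab. Comput.* 31, 2022.
- [GHM+11] V. Guruswami, J. Håstad, R. Manokaran, P. Raghavendra, M. Charikar. Beating the random ordering is hard. *SIAM J. Comput.* 40, 2011.
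- [GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42, 1995.
- [IM12] M. Isaksson, E. Mossel. Maximally stable Gaussian partitions with discrete applications. *Israel J. Math.* 189, 2012.
- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.
- [KMTV11] A. Kumar, R. Manokaran, M. Tulsiani, N. Vishnoi. On LP-based approximability for strict CSPs. SODA 2011.
- [MOO10] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171, 2010.
- [MOS13] E. Mossel, K. Oleszkiewicz, A. Sen. On reverse hypercontractivity. *Geom. Funct. Anal.* 23, 2013.
- [MS07] F. Madelaine, I. Stewart. Constraint satisfaction, logic and forbidden patterns. *SIAM J. Comput.* 37, 2007.
- [NZ] T.-V. Nakajima, S. Živný. A dichotomy for maximum PCSPs on graphs. arXiv:2406.20069.
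- [Ope26] OpenAI. The Unique Games Theorem. Preprint, September 2026. github.com/openai/math.
- [Owe56] D. B. Owen. Tables for computing bivariate normal probabilities. *Ann. Math. Statist.* 27, 1956.
- [Rag08] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
- [RS09] P. Raghavendra, D. Steurer. How to round any CSP. FOCS 2009.
- [Tao07] T. Tao. A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma. *J. Anal. Math.* 103, 2007.
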